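\documentclass{ws-procs975x65}
\usepackage{amsmath}

\begin{document}

\title{Gravitational lensing by compact objects within plasma: exact laws for pulse narrowing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical light curves of compact objects within plasma become narrower as the observing frequency is lowered. We determine when this happens and what shape the pulse finally takes. For a spherical plasma in any static spherical exterior without photon spheres, every image of a hot spot fades monotonically relative to the pulse centre, for all emission radii, if and only if the redshifted plasma frequency never increases outward. For a density $r^{-h}$ around a Schwarzschild star the condition is $R/r_{\text g}\geq 1+1/h$. We bound the visible angle sharply and give the bending in closed form for $h=1,2,3$. We then drop spherical symmetry of the plasma. Near the cutoff, under a non-focusing condition, the beam approaches a universal shape fixed by the tilt of the density gradient at the spot. The pulse is rectangular for a vertical gradient and develops a one-sided horn for a tilted one.
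\end{abstract}

\keywords{Gravitational lensing; Plasma; Neutron stars; Pulse profiles.}

\bodymatter

\section{Introduction}

The geometric optics of a plasma in curved space-time \cite{synge,BE,perlick} makes gravitational lensing chromatic, and has been applied widely to deflection angles and relativistic images \cite{review}. Rogers \cite{R15,R16} brought these effects into the pulse profile model of Pechenick, Ftaclas and Cohen \cite{pfc}. For a density proportional to $r^{-3}$ he found numerically that the pulse narrows towards the plasma cutoff, and that the second, relativistic peak of a very compact star disappears. Later work found trapping in slowly decreasing densities \cite{R17} and considered detached shells \cite{R17b}. Briozzo and Gallo \cite{BG} treated further metrics and densities, and added plasma corrections to Beloborodov's approximate bending formula \cite{bel}, which has also been refined in vacuum \cite{pou,CG}. In flat space, the beaming of radiation produced near the plasma level is familiar from solar radio physics \cite{JW}, and transverse gradients have been studied for the magnetized modes of pulsars \cite{BA,wel}.

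The relativistic light curves in these works were obtained numerically or approximately, for particular spherical densities. Here we derive results that hold for whole classes of plasmas. The first is a necessary and sufficient condition for monotonic narrowing in a spherical plasma (Section~\ref{sec:pulse}). The second is the limiting pulse shape in a plasma with no symmetry (Section~\ref{sec:3d}). In preparation we bound the visible angle and solve the model of Ref.~\refcite{R16} in closed form at all frequencies above the cutoff (Section~\ref{sec:pot}).

\section{Theory}
\label{sec:theory}

We set $G=c=\hbar=1$. Outside a slowly rotating star of radius $R$ we take
\begin{equation}
\text ds^2=-A(r)\,\text dt^2+B(r)\,\text dr^2+r^2\text d\Omega^2 ,
\end{equation}
where $A$ and $B$ are smooth and positive, and $A-1$, $B-1$ and $r\,\text dA/\text dr$ are $O(1/r)$. We define $C=r^2/A$ and assume $\text dC/\text dr>0$ for $r\geq R$, which excludes vacuum photon spheres. In the Schwarzschild case $A=1/B=1-r_{\text g}/r$, and the assumption is $R/r_{\text g}>3/2$. A subscript $R$ denotes a surface value.

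Rays in a cold, non-magnetized plasma satisfy $g^{ij}p_ip_j+\omega_{\text e}^2=0$, whatever the velocity of the plasma \cite{BE,perlick}. We write $\omega$ for the frequency at infinity. The squared redshifted plasma frequency and the refractive index are
\begin{equation}
W=A\,\omega_{\text e}^2,\qquad n^2=1-\frac{W}{\omega^2}.
\end{equation}
We assume that $W$ is time independent, twice continuously differentiable and positive at the emission point. We also assume that $W$ and its first two derivatives with respect to $\ln r$ and the angles are $O(r^{-\nu})$ for some $0<\nu<1$. This includes every power law $\omega_{\text e}^2=k/r^h$ with $h>0$.

We use two radial coordinates that vanish on the surface,
\begin{equation}
\text d\sigma=\sqrt{B/A}\,\text dr,\qquad \text d\ell=\frac{\text d\sigma}{\sqrt C}.
\end{equation}
If $p$ is the momentum conjugate to $\sigma$ and $J$ is the angular momentum, the dispersion relation becomes
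\begin{equation}
\omega^2=p^2+V_{\text{eff}},\qquad V_{\text{eff}}=\frac{J^2}{C}+W .
\label{disp}
\end{equation}

Until Section~\ref{sec:3d} the plasma is spherical. The impact parameter $b=J/\omega$ is then conserved, and a ray emitted at an angle $\delta$ to the normal has $b=n_R\sqrt{C_R}\sin\delta$. If it escapes, it sweeps out the angle
\begin{equation}
\Delta=\int_0^\infty\frac{b\,\text d\ell}{\sqrt{Cn^2-b^2}} .
\label{Delta}
\end{equation}
The integral converges exponentially at large $\ell$ and increases with $b$. Let $\Delta_{\max}$ be its supremum over the escaping rays. For $0<\psi<\Delta_{\max}$, let $Z(\psi)$ be the value of $b^2$ for which $\Delta=\psi$, and put $Z'=\partial Z/\partial\psi$.

As in Ref.~\refcite{R16}, the surface emits isotropically with intensity $n_R^2I_0$, so that the observed intensity is $A_R^{3/2}I_0$ \cite{BH}. Consider a cap of angular radius $\theta_{\text c}$ whose centre makes an angle $\theta_0$ with the line of sight. Rotation enters only through $\theta_0(t)$. The flux at distance $D$ is
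\begin{equation}
F=\frac{A_R^{3/2}I_0}{2D^2}\int_0^{\Delta_{\max}}\Lambda(\psi)\,Z'(\psi)\,\text d\psi ,
\label{flux}
\end{equation}
where $\Lambda$ is the azimuthal extent of the cap on the circle at angle $\psi$ from the line of sight. It does not depend on frequency. For a point-like spot of area $S$ with $0<\theta_0<\pi$, this reduces to a sum over images,
\begin{equation}
F=\frac{A_R^{3/2}I_0S}{R^2D^2}\sum_{\psi}\frac{Z'(\psi)}{2|\sin\psi|},
\qquad \psi\equiv\pm\theta_0 \pmod{2\pi},\quad 0<\psi<\Delta_{\max}.
\label{point}
\end{equation}

\section{Effective Potential}
\label{sec:pot}

The behaviour of the rays depends on where the radial part $W$ of the potential is largest. We write $\omega_{\text c}^2$ for its maximum, so that $\omega_{\text c}$ is the cutoff.

Suppose first that $W\leq W_R$ everywhere. Define
\begin{equation}
f=\frac{C}{C_R},\qquad g=1-\frac{W}{W_R},\qquad
\tau=\frac{\omega_{\text c}^2}{\omega^2-\omega_{\text c}^2}=\frac1{n_R^2}-1 .
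\end{equation}
Then $n^2/n_R^2=1+\tau g$ with $g\geq0$. Every outgoing ray escapes, and
\begin{equation}
\Delta=\int_0^\infty\frac{\sin\delta\,\text d\ell}{\sqrt{f-\sin^2\delta+\tau fg}} .
\label{tau}
\end{equation}
The vacuum value $\Delta_{\text{vac}}$ of $\Delta_{\max}$ is finite because $\text df/\text d\ell>0$ at the surface. Equation~(\ref{tau}) decreases strictly with $\tau$, and by monotone convergence
\begin{equation}
\lim_{\omega\to\omega_{\text c}}\frac{\Delta}{n_R}=K\sin\delta,\qquad
K=\int_0^\infty\frac{\text d\ell}{\sqrt{fg}} .
\label{K}
\end{equation}
The constant $K$ is finite when $W<W_R$ above the surface and $\text dW/\text dr<0$ on it.

For non-negative functions put $\|X\|=(\int X^{-1/2}\text d\ell)^{-2}$. Minkowski's inequality for a negative exponent \cite{HLP} states that $\|X_1+X_2\|\geq\|X_1\|+\|X_2\|$. Taking $X_1=f-1$ and $X_2=\tau fg$ gives
\begin{equation}
\frac1{\Delta_{\max}^2}\geq\frac1{\Delta_{\text{vac}}^2}+\frac{1}{K^2}\,\frac{\omega_{\text c}^2}{\omega^2-\omega_{\text c}^2}.
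\label{bound}
\end{equation}
For finite $K$, the ratio of the two sides tends to one at both ends of the frequency range. For $h=2$ we have $fg=f-1$, and equality holds at all frequencies, with $\Delta_{\max}=n_R\Delta_{\text{vac}}$.

Suppose instead that $W$ exceeds $W_R$ somewhere. For $\omega$ slightly above $\omega_{\text c}$, the positive function $Cn^2$ is smaller at the maximum of $W$ than on the surface, and it diverges at infinity. It therefore has a global minimum $b_*^2$ at some $\ell_*>0$, near which $Cn^2-b_*^2=O((\ell-\ell_*)^2)$. Rays with $b<b_*$ escape, and Eq.~(\ref{Delta}) diverges as $b\to b_*$. Each point of the surface then has infinitely many images. This is the escape window found for power laws in Ref.~\refcite{R17}.

At high frequency, by contrast, $Cn^2$ has a positive derivative everywhere, since $\text d\ln C/\text d\ell$ is bounded away from zero and $\text dW/\text d\ell$ is bounded. There $\Delta_{\max}$ is finite. Hence \emph{$\Delta_{\max}$ decreases throughout the approach to the cutoff if and only if $W$ is largest on the surface.}

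For a power law around a Schwarzschild star, $\text dW/\text dr$ has the sign of $(h+1)r_{\text g}-hr$. So $W$ decreases in the whole exterior if
\begin{equation}
\frac{R}{r_{\text g}}\geq1+\frac1h ,
\label{crit}
\end{equation}
and otherwise has its maximum above the surface.

When Eq.~(\ref{crit}) holds and $h=1,2$ or $3$, the bending can be given in closed form. Put $x=R/r$, $u=r_{\text g}/R$, $q=k/(R^h\omega^2)$ and $\beta=b^2/R^2=n_R^2\sin^2\delta/(1-u)$. Then $\Delta=\sqrt\beta\int_0^1Y^{-1/2}\text dx$, where
\begin{equation}
Y=1-(1-ux)(\beta x^2+qx^h)=1+c_1x+c_2x^2+c_3x^3+c_4x^4
\end{equation}
decreases from $1$ to $n_R^2\cos^2\delta$. We use the classical substitution of Weierstrass \cite{WW},
\begin{equation}
\zeta=\frac{1+c_1x/2+\sqrt Y}{x^2}.
\end{equation}
It has been applied to vacuum geodesics in Ref.~\refcite{CM}, and elliptic solutions for a homogeneous plasma appear in Ref.~\refcite{TBK}.

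Here $c_1=0$ unless $h=1$, in which case $-c_1=q<1/(1-u)\leq2$. The numerator of $\zeta$ is thus positive and non-increasing. It follows that $\text d\zeta/\text dx<0$, and $\zeta$ runs from infinity down to
\begin{equation}
\zeta_R=1+c_1/2+n_R\cos\delta .
\end{equation}
Eliminating the square root gives
\begin{equation}
U(x,\zeta)\equiv(\zeta^2-c_4)x^2-(c_1\zeta+c_3)x-2\zeta-c_2+c_1^2/4=0 .
\end{equation}
On this curve $\partial_\zeta U=2\sqrt Y$, while $(\partial_xU)^2$ equals the discriminant of $U$ in $x$. Since $c_1c_4=0$, the discriminant is $4\Pi$, with
\begin{equation}
\Pi(\zeta)=2\zeta^3+c_2\zeta^2+\left(\tfrac12c_1c_3-2c_4\right)\zeta+\tfrac14c_3^2-c_2c_4 .
\end{equation}
Thus $\text dx/\sqrt Y=-\text d\zeta/\sqrt\Pi$. In terms of the roots $\zeta_i$ of $\Pi$ and Carlson's elliptic integral \cite{carlson},
\begin{equation}
\Delta=\sqrt\beta\int_{\zeta_R}^\infty\frac{\text d\zeta}{\sqrt{\Pi}}
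=\sqrt{2\beta}\,R_F(\zeta_R-\zeta_1,\zeta_R-\zeta_2,\zeta_R-\zeta_3).
\label{exact}
\end{equation}
For the case $h=3$ of Ref.~\refcite{R16},
\begin{equation}
\Pi=2\zeta^3-\beta\zeta^2-2uq\,\zeta+\tfrac14(q+u\beta)^2,\qquad \zeta_R=1+n_R\cos\delta .
\end{equation}
In vacuum, omitting the single term $u^2\beta^2/4$ turns Eq.~(\ref{exact}) into $1-\cos\Delta=\beta/\zeta_R=(1-\cos\delta)/(1-u)$, which is Beloborodov's approximation \cite{bel}. The omitted term is positive, so his formula overestimates $\Delta$ wherever it has a solution.

\section{Effects on Pulse Profiles}
\label{sec:pulse}

A smaller visible angle does not by itself imply a narrower pulse, because the flux depends on the derivative $Z'$. To control this derivative, assume that $W$ is non-increasing in $r$, and put
\begin{equation}
\epsilon=\omega^{-2},\qquad z=b^2,\qquad Q=C(1-\epsilon W),\qquad a=\frac{W}{1-\epsilon W}.
\end{equation}
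Then $Q$ increases strictly with $\ell$, $a$ is non-increasing and non-constant, and $\partial_\epsilon Q=-aQ$. For $0<z<Q_R$ we may differentiate Eq.~(\ref{Delta}) under the integral sign:
\begin{equation}
\frac{\partial\Delta}{\partial z}=\frac1{2\sqrt z}\int_0^\infty\frac{Q\,\text d\ell}{(Q-z)^{3/2}},\qquad
\frac{\partial\Delta}{\partial\epsilon}=\frac{\sqrt z}{2}\int_0^\infty\frac{aQ\,\text d\ell}{(Q-z)^{3/2}} .
\end{equation}
Let $w(\ell)$ be the probability density proportional to $Q(Q-z)^{-3/2}$, and let $m(z,\epsilon)=\int aw\,\text d\ell>0$. Then $\partial_\epsilon\Delta=zm\,\partial_z\Delta$.

With $\eta=1/(Q-z)$, the derivative of $m$ is a covariance,
\begin{equation}
\frac{\partial m}{\partial z}=\frac34\iint[a(\ell)-a(\ell')]\,[\eta(\ell)-\eta(\ell')]\,w(\ell)w(\ell')\,\text d\ell\,\text d\ell'>0 .
\label{cov}
\end{equation}
The sign follows because $a$ and $\eta$ both decrease outward, as in Chebyshev's integral inequality \cite{HLP}.

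Differentiating $\Delta(Z,\epsilon)=\psi$ at fixed $\psi$ gives $\partial_\epsilon Z=-Z\,m(Z,\epsilon)$. A further derivative in $\psi$ gives
\begin{equation}
\frac{\partial\ln Z'}{\partial\epsilon}=-m-Z\frac{\partial m}{\partial z}<0 .
\label{dim}
\end{equation}
Now take $0<\psi_1\leq\psi_2<\Delta_{\max}$ and write $Z_i=Z(\psi_i)$. Since $Z_1\leq Z_2$, Eq.~(\ref{cov}) implies
\begin{equation}
\frac{\partial}{\partial\epsilon}\ln\frac{Z'(\psi_2)}{Z(\psi_1)}
=-[m(Z_2,\epsilon)-m(Z_1,\epsilon)]-Z_2\frac{\partial m}{\partial z}(Z_2,\epsilon)<0 .
\label{key}
\end{equation}
As $\epsilon$ grows, images can disappear but cannot appear, because $\Delta_{\max}$ decreases.

Let $F_0$ be the flux of the direct image at $\theta_0=0$. For a point-like spot, $F_0/I_0$ is a constant multiple of $\lim_{\psi_1\to0}Z(\psi_1)/\psi_1^2$. Integrating Eq.~(\ref{key}) in $\epsilon$ and letting $\psi_1\to0$ shows that each term of Eq.~(\ref{point}), divided by $F_0$, is non-increasing in $\epsilon$.

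For a finite cap with $\theta_{\text c}<\Delta_{\max}$ we have $F_0=\pi A_R^{3/2}I_0Z(\theta_{\text c})/D^2$. If $\theta_0\geq2\theta_{\text c}$, then $\Lambda$ vanishes for $\psi<\theta_{\text c}$. Equation~(\ref{key}) with $\psi_1=\theta_{\text c}$ therefore applies to the whole integrand of Eq.~(\ref{flux}). Once $\Delta_{\max}\leq\theta_{\text c}$, the flux at these phases is zero.

Conversely, if $W$ is not non-increasing, there are radii $r_1<r_2$ with $0<W(r_1)<W(r_2)$. By Section~\ref{sec:pot}, a source at $r_1$ has images near its cutoff that are absent at high frequency. We have proved our first main result.

\medskip
\noindent\emph{If $W$ is non-increasing outward, then lowering the frequency cannot increase any of the following:}
\begin{itemize}
\item[(i)] \emph{$F/I_0$, at any phase and for any shape of emitting region;}
\item[(ii)] \emph{the flux of any image of a point-like spot relative to $F_0$;}
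\item[(iii)] \emph{$F/F_0$ for a circular cap, at any phase with $\theta_0\geq2\theta_{\text c}$.}
\end{itemize}
\emph{Property (ii) holds for all emission radii if and only if $W$ is non-increasing. For a power law around a Schwarzschild star of given radius, it holds if and only if $R/r_{\text g}\geq1+1/h$.}
\medskip

By (ii), the pulse of a small spot narrows monotonically at every fraction of $F_0$, including half maximum and the base, whatever the spectrum $I_0(\omega)$. The converse concerns individual images, which may be faint. It also applies to the total flux when $\Delta_{\text{vac}}<\pi$, since phases that are dark in vacuum become illuminated.

The relativistic peak at $\theta_0=\pi$ is present precisely when $\Delta_{\max}>\pi-\theta_{\text c}$. By (iii), its height relative to $F_0$ falls monotonically. If it is present in vacuum and $K$ is finite, it disappears at a single frequency and never returns. Equation~(\ref{bound}) shows that it is absent whenever
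\begin{equation}
\frac{\omega_{\text c}^2}{\omega^2-\omega_{\text c}^2}\geq K^2\left[\frac1{(\pi-\theta_{\text c})^2}-\frac1{\Delta_{\text{vac}}^2}\right].
\end{equation}
For the model of Ref.~\refcite{R16}, these statements hold at every $R/r_{\text g}>3/2$, and the exact threshold is obtained by setting Eq.~(\ref{exact}), with $\delta=\pi/2$, equal to $\pi-\theta_{\text c}$.

\section{Non-spherical Plasma}
\label{sec:3d}

We now let $W$ depend on the direction $\hat{\mathbf r}$, and suppose that the plasma turns with the star slowly enough to be static during the passage of a ray. We assume $\partial_\sigma W\leq0$ everywhere, with strict inequality at a point-like spot of area $S$. This includes $\omega_{\text e}^2=k(\theta,\phi)/r^h$ around a Schwarzschild star with $R/r_{\text g}>1+1/h$, for any smooth positive $k$. In this section $\omega_{\text c}^2$ and $n$ denote the values of $W$ and of the refractive index at the spot.

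Let $\nabla$ be the gradient on the unit sphere. Hamilton's equations for Eq.~(\ref{disp}) are
\begin{equation}
\dot\sigma=p,\quad
\dot p=\frac{|\mathbf J|^2\partial_\sigma C}{2C^2}-\frac{\partial_\sigma W}{2},\quad
\dot{\hat{\mathbf r}}=\frac{\mathbf J\times\hat{\mathbf r}}{C},\quad
\dot{\mathbf J}=-\frac{\hat{\mathbf r}\times\nabla W}{2}.
\label{ham}
\end{equation}
A ray emitted in the unit direction $\mathbf v$ has initial momentum
\begin{equation}
\mathbf P\equiv p\,\hat{\mathbf r}+\frac{\mathbf J\times\hat{\mathbf r}}{\sqrt C}=n\omega\,\mathbf v .
\end{equation}
We have $\dot p\geq0$ everywhere and $\dot p>0$ at the spot, so all outgoing rays escape. So does the trajectory with $\mathbf P=0$, which we call the central ray.

We first show that the final direction $\boldsymbol\Theta$ is a continuously differentiable function of the initial position and momentum near those of the central ray. Results of this type are standard in classical scattering theory \cite{DG}, and the proof here is short. Extend the coefficients of Eq.~(\ref{ham}) slightly below the surface. The central ray and its neighbours cross a fixed sphere $\sigma=\sigma_1>0$ transversally, in a state that is continuously differentiable in the initial data. Beyond it, $p$ is bounded above and bounded away from zero. With $s=\ln\sigma$ and $\mathbf j=\mathbf J/\sigma$,
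\begin{gather}
\frac{\text d\hat{\mathbf r}}{\text ds}=\frac{\sigma^2}{C}\,\frac{\mathbf j\times\hat{\mathbf r}}{p},\qquad
\frac{\text d\mathbf j}{\text ds}=-\mathbf j-\frac{\hat{\mathbf r}\times\nabla W}{2p},\nonumber\\
\frac{\text dp}{\text ds}=\frac1{2p}\left(\frac{\sigma^3\partial_\sigma C}{C^2}|\mathbf j|^2-\sigma\partial_\sigma W\right).
\end{gather}
The factors $\sigma^2/C$ and $\sigma^3\partial_\sigma C/C^2$ are bounded. The decay of $W$ gives $\mathbf j=O(e^{-\nu s})$, so $\hat{\mathbf r}$ converges to a limit $\boldsymbol\Theta$.

Let $\partial$ denote a derivative with respect to the initial data, and put $\rho=|\partial\hat{\mathbf r}|+|\partial p|$. The linearized equations give
\begin{gather}
\frac{\text d\,\partial\mathbf j}{\text ds}=-\partial\mathbf j+O(e^{-\nu s}\rho),\nonumber\\
\left|\frac{\text d\,\partial\hat{\mathbf r}}{\text ds}\right|+\left|\frac{\text d\,\partial p}{\text ds}\right|=O(|\partial\mathbf j|+e^{-\nu s}\rho).
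\end{gather}
Hence $E=\rho+e^{\nu s/2}|\partial\mathbf j|$ satisfies $\text dE/\text ds\leq\text{const}\times e^{-\nu s/2}E$, and is bounded by Gronwall's inequality. It follows that $\text d\,\partial\hat{\mathbf r}/\text ds=O(e^{-\nu s/2})$. Thus $\partial\hat{\mathbf r}$ converges uniformly, which proves the differentiability.

Let $\boldsymbol\Theta_0$ be the final direction of the central ray, and project nearby directions onto the tangent plane there. With $T=\omega_{\text c}\,\partial\boldsymbol\Theta/\partial\mathbf P$ evaluated at $\mathbf P=0$,
\begin{equation}
\boldsymbol\Theta-\boldsymbol\Theta_0=n\,T\mathbf v+o(n),
\label{lin}
\end{equation}
uniformly in $\mathbf v$ and together with first derivatives in $\mathbf v$. The whole beam therefore lies within an angle $O(n)$ of $\boldsymbol\Theta_0$.

Let $\mathbf e$ be the unit direction of steepest decrease of $W$ at the spot. It makes an angle $\alpha<\pi/2$ with the surface normal $\mathbf N$, where
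\begin{equation}
\tan\alpha=\frac{|\nabla W|}{\sqrt C\,|\partial_\sigma W|}.
\end{equation}
At the start of the central ray the velocity vanishes and $\dot{\mathbf P}$ is a positive multiple of $\mathbf e$. Since $\boldsymbol\Theta$ is constant along any trajectory, we conclude that $T\mathbf e=0$.

Let $T_\perp$ be the restriction of $T$ to the plane perpendicular to $\mathbf e$. We assume $\det T_\perp\neq0$, which means that the beam is not focused at infinity; examples are verified below. By Eq.~(\ref{lin}), the scaled direction
\begin{equation}
\mathbf y=\frac{T_\perp^{-1}(\boldsymbol\Theta-\boldsymbol\Theta_0)}{n}
\end{equation}
converges, with its first derivatives, to the orthogonal projection of $\mathbf v$ onto that plane. For $|\mathbf y|<1$ this projection has two preimages,
\begin{equation}
\mathbf v_\pm=\mathbf y\pm\sqrt{1-|\mathbf y|^2}\,\mathbf e ,
\end{equation}
each with Jacobian $\sqrt{1-|\mathbf y|^2}$. By the inverse function theorem, the exact map also has two preimages for small $n$, and they and their Jacobians converge uniformly on compact subsets of the open disk. For fixed $|\mathbf y|>1$ there are eventually none.

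Conservation of photon number shows that the rays emitted into $\text d^2v$ contribute
\begin{equation}
F\,\text d^2\Theta=\frac{A_R^{1/2}I_0S}{D^2}\,n^2\,[\mathbf v\cdot\mathbf N]_+\,\text d^2v ,
\end{equation}
where $[X]_+=\max(X,0)$. Also $\text d^2\Theta=n^2|\det T_\perp|\,\text d^2y\,(1+o(1))$. Choose the $y_1$ axis along the projection of $\mathbf N$, so that $\mathbf v_\pm\cdot\mathbf N=y_1\sin\alpha\pm\sqrt{1-|\mathbf y|^2}\cos\alpha$. Summing over the two preimages gives our second main result.

\medskip
\noindent\emph{Suppose that $W$ is non-increasing along radial lines, that $\partial_\sigma W<0$ at the spot, and that $\det T_\perp\neq0$. Then, as $\omega\to\omega_{\text c}$,}
\begin{equation}
\frac{F}{I_0}\to\frac{A_R^{1/2}S}{D^2|\det T_\perp|}\,\Phi_\alpha(\mathbf y),\qquad
\Phi_\alpha=\sum_\pm\left[\frac{y_1\sin\alpha}{\sqrt{1-|\mathbf y|^2}}\pm\cos\alpha\right]_+
\label{univ}
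\end{equation}
\emph{for $|\mathbf y|<1$, and $F=0$ eventually for $|\mathbf y|>1$. The convergence is uniform on compact sets that avoid $|\mathbf y|=1$.}
\medskip

The function $\Phi_\alpha$ integrates to $\int[\mathbf v\cdot\mathbf N]_+\text d^2v=\pi$, so it accounts for all the emitted power. The metric and the plasma away from the spot determine only the direction $\boldsymbol\Theta_0$ and the linear distortion $T_\perp$ of the beam.

As the star turns, the line of sight crosses this pattern. If its track misses $\boldsymbol\Theta_0$, the pulse disappears at a frequency above $\omega_{\text c}$. If it passes through $\boldsymbol\Theta_0$, the limiting light curve is $\Phi_\alpha$ along a diameter of the disk, and its duration is proportional to $n$. For $\alpha=0$ we have $\Phi_0=1$, and the pulse is rectangular. For $\alpha>0$, on every diameter except $y_1=0$, the pulse vanishes near one end and rises to a horn at the other. The horn has the inverse square-root form of a fold caustic \cite{BU}.

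For a spherical plasma, Eq.~(\ref{K}) shows that $T_\perp$ is $K$ times the identity. The limiting beam is uniform, with half-width $Kn$. In the Schwarzschild metric its height is $1/(A_RK^2)$ times the vacuum value of $F_0$. For $h=3$ and $r_{\text g}/R\to0$, we have $K=\int_0^1(1-x^3)^{-1/2}\text dx\simeq1.40$, so a point-like spot retains about half of its central flux.

As a non-spherical example, take an axisymmetric plasma with $\partial_\theta^2W\leq0$ along the axis, and place the spot at the pole. The central ray is the axis, and neighbouring rays obey
\begin{equation}
\dot\theta=\frac JC,\qquad \dot J=-\tfrac12(\partial_\theta^2W)\,\theta .
\end{equation}
Starting from $\theta=0$ and $J>0$, the quantity $J$ cannot decrease, so the final value of $\theta$ is positive. Thus $T_\perp$ is a positive multiple of the identity, and by continuity it is invertible for all spots near the pole. This applies to $\omega_{\text e}^2\propto(1+3\cos^2\theta)^{1/2}/r^3$, a density that follows the strength of a flat-space dipole field. A spot at the pole gives a rectangular pulse, while a nearby spot has $\alpha>0$ and gives a horn.

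\section{Conclusions}

The pulse narrowing found numerically in Refs.~\refcite{R15} and \refcite{R16} holds for every spherical plasma whose redshifted plasma frequency never increases outward, in every exterior considered here. This condition is also necessary if each image is to fade monotonically for all emission radii. Near the cutoff, narrowing persists without any symmetry of the plasma, and an unfocused beam takes the form of Eq.~(\ref{univ}). A tilted density gradient then makes the pulse asymmetric even though the spot radiates isotropically.

These results assume geometric optics, slow rotation and a cold, non-magnetized plasma without absorption. In Eq.~(\ref{univ}) the point-like limit is taken before the approach to the cutoff. A finite spot or diffraction will round the horn, and we have not treated magnetized modes.

\end{document}
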